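\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Twisted Poisson harmonic forms, the $T$-equivariant cohomology of $K/T$, and the cohomology of the Bruhat Poisson structure}
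\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evens and Lu showed that Kostant's harmonic forms on a flag manifold $K/T$ are harmonic for the Koszul--Brylinski operator of the Bruhat Poisson structure, twisted by $\rho$. We twist by an arbitrary weight $\lambda$ and prove that every de Rham class has a harmonic representative exactly when $\lambda$ is regular, dominant and integral. The representatives are weighted averages of Schubert varieties; in particular Kostant's forms are positive. They compute the full $D$-matrix of the $T$-equivariant cohomology. We then express the $T$-invariant Poisson cohomology of $K/T$ through double Bruhat cells and find all the other $T$-weights that occur. The Poisson cohomology is finite dimensional if and only if every simple factor of $K$ has type $A_1$, $A_2$, $B_2$, $G_2$ or $B_3$.
\end{abstract}

\tableofcontents

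\section{Introduction}

Fix a compact semi-simple Lie group $K$ with maximal torus $T$ and Weyl group $W$, and write $M=K/T$. Kostant \cite{ko63} attached to each $w\in W$ a closed $K$-invariant form $s^w$ on $M$ representing a multiple of the Schubert class $\sigma^w$. Evens and Lu \cite{el} explained these forms by means of the Bruhat Poisson structure $\pi$. Their theory concerns $K$-invariant forms and one particular circle in $T$. The purpose of this paper is to remove both restrictions.

Let $\fh$ be the complexified Lie algebra of $T$. For $\lambda\in\fh^*$, let $\theta_\lambda$ be the vector field on $M$ generated by $iH_\lambda$, and set
\[
\partial_\lambda=i_\pi d-d\,i_\pi+i_{\theta_\lambda}.
\]
We call a smooth form {\bf $\lambda$-harmonic} if it is killed by $d$ and by $\partial_\lambda$. The case treated in \cite{el} is $\lambda=\rho$, the half sum of the positive roots. There $\theta_\rho$ is the modular vector field, and the homology of $\partial_\rho$ is the Poisson cohomology of $\pi$ with its degrees reversed. Two main results of \cite{el} are the following.
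\begin{enumerate}
\item A $K$-invariant form of pure bi-degree is harmonic in Kostant's sense if and only if it is $\rho$-harmonic.
\item Up to scalars, the forms $e^{-u i_\pi}s^w$ represent the Schubert basis in the equivariant cohomology for the circle defined by $\rho$. Their values at the fixed points give the $D$-matrix of Kostant and Kumar \cite{kk} on the line through $\rho$.
\end{enumerate}
Two problems are left there for later work: a Poisson construction of the full $D$-matrix, and the calculation of the Poisson cohomology of $\pi$.

We now describe our results. Denote by $P^+$ the set of dominant integral weights and by $Q$ the root lattice. For $\mu\in P^+$, let $v_\mu$ be a unit highest weight vector in the irreducible module $V_\mu$. Let $[X^w]$ be the current of integration over the opposite Schubert variety of codimension $l(w)$. Section \ref{sec-harm} contains the main theorem and its complement on uniqueness.

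\begin{itemize}
\item {\bf Theorems \ref{thm-exist} and \ref{thm-unique}.} {\it Every de Rham class of $M$ has a $\lambda$-harmonic representative if and only if $\lambda\in\rho+P^+$. For $\lambda=\rho+\mu$ with $\mu\in P^+$, the class $\sigma^w$ is represented by the smooth $\lambda$-harmonic form
\[
s^w_\lambda=\dim V_\mu\int_K|\la kv_\mu,v_\mu\ra|^2\,[kX^w]\,dk .
\]
It is the only such representative of pure bi-degree in a finite dimensional complex $C_\lambda$, which for $\lambda=\rho$ consists of the $K$-invariant forms.}
\end{itemize}

In particular Kostant's form $s^w$ is a multiple of the plain average of the translates of $X^w$. Since $\rho+P^+$ is Zariski dense, these forms detect the whole torus, and Section \ref{sec-equi} solves the first problem.

\begin{itemize}
\item {\bf Theorem \ref{thm-equi}.} {\it For each $\lambda\in\rho+P^+$, the forms $e^{-ui_\pi}s^w_\lambda$ represent the Schubert basis for the circle defined by $\lambda$. The full $D$-matrix is given by
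$d_{w,v}(\lambda)=(-1)^{l(w)}\big(s^w_\lambda,\ \pi^{l(w)}/l(w)!\big)(v)$.}
\end{itemize}

Section \ref{sec-coh} is about the second problem. Let $G$ be the complexification of $K$, with opposite Borel subgroups $B_\pm$ meeting in the Cartan subgroup $H$. Consider the reduced double Bruhat cell
\[
Y_w=H\backslash(B_+wB_+\cap B_-wB_-).
\]

\begin{itemize}
\item {\bf Theorem \ref{thm-inv}.} {\it For $\lambda\in\rho+P^+$, the $j$-th homology of $\partial_\lambda$ on all smooth $T$-invariant forms is $\bigoplus_{w\in W}H^{2l(w)-j}(Y_w,\C)$.}
\item {\bf Theorem \ref{thm-weights}.} {\it For any $\lambda\in\fh^*$, a weight $\nu\in Q$ occurs in the homology of $\partial_\lambda$ if and only if $2\lambda+\nu\in W(2\lambda-\nu)$. Its multiplicity is finite.}
\item {\bf Theorem \ref{thm-finite}.} {\it The Poisson cohomology of $(K/T,\pi)$ is finite dimensional if and only if each simple factor of $K$ has type $A_1,A_2,B_2,G_2$ or $B_3$.}
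\end{itemize}

Thus the Poisson cohomology of $SU(4)/T$ is already infinite dimensional. One part of the second problem remains open: we do not obtain a closed formula for the multiplicities of the non-zero weights.

We end with the work closest to ours. The $K$-invariant Poisson cohomology of $\pi$ was found by Lu \cite{lu-homog}, who also wrote $s^w$ in coordinates on its Schubert cell \cite{lu-coor}. The full Poisson cohomology was computed for $SU(2)/T$ by Ginzburg \cite{gi}; see also \cite{ro}. We know of no earlier calculation in higher rank. That it is an $\fn$-cohomology with infinite dimensional coefficients is stated in \cite{el}, and Proposition \ref{prop-ps} is a twisted and explicit form of that statement. On the quantum side, twisted Hochschild homology was computed for the Podle\'s spheres by Hadfield \cite{ha}, and classes of degree two were constructed on quantum flag manifolds by Matassa \cite{ma}.

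Three of our tools are borrowed. Fibre integration as a model for the operators of \cite{bgg} is standard in equivariant cohomology; see Arabia \cite{ar}. The triangularity argument in Section \ref{sec-unique} is adapted from \cite{ko63}. The calculation of $\fn$-cohomology along Schubert cells is due to Beilinson and Bernstein \cite{bb1,bb2}.

\section{The twisted Koszul--Brylinski operators}

\subsection{The Bruhat Poisson structure and the operators $\partial_\lambda$}

We may assume that $K$ is simply connected. Write $B_\pm=HN_\pm$ and $H=TA$, so that $G=N_+AK$, and let $(\ ,\ )$ be the Killing form of $\fg$. Define $H_\lambda\in\fh$ by $(H_\lambda,h)=\lambda(h)$. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$ such that $E_\alpha-E_{-\alpha}$ and $i(E_\alpha+E_{-\alpha})$ lie in $\fk$. The simple roots and reflections are $\alpha_i$ and $s_i$, and $w_0$ is the longest element of $W$.

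We give $M$ the complex structure of $G/B_+$, of complex dimension $n$. The Schubert cell $\Sigma_w=B_+wB_+/B_+$ has closure $X_w$, and $X^w=w_0X_{w_0w}$. The class $\sigma^w$ Poincar\'e dual to $X^w$ satisfies $\int_{X_v}\sigma^w=\delta_{v,w}$. All forms are smooth and complex valued. Both $dk$ and the $K$-invariant volume form $\vol$ on $M$ have total mass $1$. Our convention for contractions is $i_{X\wedge Y}=i_Yi_X$.

Superscripts $L$ and $R$ denote left and right invariant fields. Set
\[
r=\frac i2\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha}\in\wedge^2\fk,\qquad \pi_K=r^R-r^L .
\]
By \cite{lw}, $\pi_K$ projects to a $T$-invariant Poisson structure on $K/(K\cap P)$ for each parabolic subgroup $P\supset B_+$. On $M$ this is the Bruhat Poisson structure $\pi$, and its symplectic leaves are the cells $\Sigma_w$.

\begin{dfn}
For $\lambda\in\fh^*$, let $\theta_\lambda$ be the projection to $M$ of the complex vector field $(iH_\lambda)^R$, and let $\partial_\lambda=[i_\pi,d]+i_{\theta_\lambda}$. A form $\xi$ is {\bf $\lambda$-harmonic} if $d\xi=\partial_\lambda\xi=0$.
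\end{dfn}

The operator $\partial_\rho$ is called $\partial_\infty$ in \cite{el}; the symbols $\partial_\lambda$ and $s^w_\lambda$ have another meaning in Section 5 of that paper. Contraction with $\vol$ gives a $T$-equivariant isomorphism \cite[Section 3.1]{el}
\begin{equation}\label{eq-dual}
H^k(M,\pi)\otimes\C\cong H_{2n-k}(\Omega(M),\partial_\rho).
\end{equation}
Note that restriction of forms to a $T$-stable Poisson submanifold commutes with $d$, $i_\pi$ and $\partial_\lambda$.

\subsection{The operator $\partial_\lambda$ and the principal series}

Identify the complexification of the real Lie algebra $\fg$ with $\fg\oplus\fg$ by $X\mapsto(X,\bar X)$, where the bar is the conjugation fixing $\fk$. Then $\fk_\C$ is the diagonal, and the Lie algebra of $N_+$ complexifies to
\[
\bn=\fn_+\oplus\fn_-\subset\fg\oplus\fg .
\]
The group $G$ acts by right translation on
\[
I_\lambda=\{F\in C^\infty(G):\ F(xag)=a^{2\rho-2\lambda}F(g)\ \text{ for } x\in N_+,\ a\in A\}.
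\]
Restriction to $K$ identifies $I_\lambda$ with $C^\infty(K)$.

For $h\in\fh$ and $x_\pm\in\fn_\pm$, the field $(h+x_+,-h+x_-)^R$ multiplies $F\in I_\lambda$ by $-2(\lambda-\rho)(h)$. Let $Z\in\fg$ and $k\in K$, and decompose $\Ad_kZ=Z_++Z_0+Z_-$ along $\fn_++\fh+\fn_-$. Each of $(\Ad_kZ,0)$ and $(0,\Ad_kZ)$ is the sum of a diagonal element and an element of the above kind. Hence the action on $f=F|_K$ is given at $k$ by
\begin{equation}\label{eq-action}
\begin{aligned}
(Z,0)\cdot f&=(Z_-+\tfrac12Z_0)^Rf-(\lambda-\rho)(Z_0)f,\\
(0,Z)\cdot f&=(Z_++\tfrac12Z_0)^Rf+(\lambda-\rho)(Z_0)f.
\end{aligned}
\end{equation}

Let $\xi_Z=(Z,k^{-1}dk)$, a left invariant $1$-form on $K$. Put $\eta_Z=-i\xi_Z$ for $Z\in\fn_+$ and $\eta_Z=i\xi_Z$ for $Z\in\fn_-$. Pulling forms back to $K$ and writing them in the frame $\eta$, we obtain
\begin{equation}\label{eq-ident}
\Omega(M)\cong(\wedge\bn\otimes I_\lambda)^T .
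\end{equation}
Here $T$ acts on $I_\lambda$ by right translation, and $\wedge^p\fn_+\otimes\wedge^q\fn_-$ corresponds to bi-degree $(p,q)$.

\begin{prop}\label{prop-ps}
Under (\ref{eq-ident}), $\partial_\lambda$ is the Chevalley--Eilenberg boundary operator of $\bn$ with coefficients in $I_\lambda$. That is, it sends $Z_1\wedge\dots\wedge Z_q\otimes f$ to
\[
\sum_j(-1)^jZ_1\wedge\cdots\widehat{Z_j}\cdots\wedge Z_q\otimes Z_j\cdot f
+\sum_{j<m}(-1)^{j+m}[Z_j,Z_m]\wedge Z_1\wedge\cdots\widehat{Z_j}\cdots\widehat{Z_m}\cdots\wedge Z_q\otimes f .
\]
\end{prop}

\begin{proof}
Pull-back to $K$ turns $\partial_\lambda$ into $[i_{\pi_K},d]+i_{(iH_\lambda)^R}$. For vector fields $X,Y$ we have
\[
[i_{X\wedge Y},d]=i_YL_X-i_XL_Y+i_{[X,Y]}.
\]
Since $[E_\alpha^R,E_{-\alpha}^R]=-H_\alpha^R$, this gives $[i_{r^R},d]\xi=-i_{(iH_\rho)^R}\xi$ for left invariant $\xi$. For such $\xi$ and $f\in C^\infty(K)$ it follows that
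\begin{equation}\label{eq-split}
\partial_\lambda(f\xi)=i_{Y_f}\xi-f\,[i_{r^L},d]\xi,\qquad Y_f=df\lrcorner\,\pi_K+f\,(iH_{\lambda-\rho})^R .
\end{equation}

Define $J\in\End(\fg)$ by $JZ=(Z,\cdot)\lrcorner\,r$. It equals $-i/2$ on $\fn_+$, $0$ on $\fh$, and $i/2$ on $\fn_-$. At $k\in K$,
\[
\xi_Z(Y_f)=(JZ)^Lf-(J\Ad_kZ)^Rf+i(\lambda-\rho)(Z_0)f .
\]
Also $Z^L=(\Ad_kZ)^R$ at $k$. Comparing with (\ref{eq-action}), we find that $\xi_Z(Y_f)$ is $-i\,(Z,0)\cdot f$ for $Z\in\fn_+$ and $i\,(0,Z)\cdot f$ for $Z\in\fn_-$. In both cases $\eta_Z(Y_f)=-Z\cdot f$. So the first term in (\ref{eq-split}) is the first sum in the statement.

The operator $-[i_{r^L},d]$ has order at most two on the exterior algebra generated by the $\eta_Z$, and so does the second sum in the statement. It suffices to compare them in degrees at most two. Both kill constants. Both kill $\xi_Z$ for $Z\in\fn_\pm$, because $i_{r^L}d\xi_Z=-(Z,iH_\rho)=0$. From $i_{Y^L}d\xi_Z=\xi_{[Y,Z]}$ we get
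\[
-[i_{r^L},d](\xi_Z\wedge\xi_{Z'})=\xi_{[JZ,Z']+[Z,JZ']} .
\]
Thus $\eta_Z\wedge\eta_{Z'}$ is sent to $-\eta_{[Z,Z']}$ if $Z,Z'$ are both in $\fn_+$ or both in $\fn_-$, and to $0$ in the mixed case. This is the required value.
\end{proof}

\subsection{The BGG operators on differential forms}

Let $P_i\supset B_+$ be the minimal parabolic subgroup for $\alpha_i$, and let $p_i:M\to G/P_i$ be the corresponding $\C P^1$-bundle. With $p_{i*}$ denoting integration along the fibres, set $A_i=p_i^*p_{i*}$. This operator on $\Omega(M)$ is $K$-equivariant and has bi-degree $(-1,-1)$.

\begin{lem}\label{lem-commute}
The operator $A_i$ commutes with $d$, $i_\pi$ and $i_{\theta_\lambda}$. In particular it preserves $\lambda$-harmonic forms, for every $\lambda$.
\end{lem}

\begin{proof}
Both $\pi$ and $\theta_\lambda$ project to $G/P_i$, so $p_i^*$ intertwines the three operators with their counterparts there. Consider the pairing $\int\beta\wedge\xi$ on either manifold. For this pairing each of the three operators is its own transpose, up to a sign depending only on the parity of the degree. For $d$ this is Stokes' theorem. For the contractions it follows from the Leibniz rule, applied to products whose degree exceeds the dimension. Now $p_{i*}$ is the transpose of $p_i^*$ and has even degree, so it intertwines the operators as well.
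\end{proof}

\begin{nota}
For $w\in W$, choose a reduced word $w^{-1}w_0=s_{i_1}\cdots s_{i_m}$ and put $A^w=A_{i_1}\cdots A_{i_m}$.
\end{nota}

\begin{lem}\label{lem-average}
For $f\in C^\infty(M)$ and $\beta\in\Omega^{2n-2l(w)}(M)$,
\[
\int_M\beta\wedge A^w(f\,\vol)=\int_Kf(kw_0)\Big(\int_{kX^w}\beta\Big)dk .
\]
Consequently the closed form $A^w(f\,\vol)$ represents $(\int_Mf\,\vol)\,\sigma^w$.
\end{lem}

\begin{proof}
Let $Z\subset M^{m+1}$ be the manifold of sequences $(x_0,\dots,x_m)$ such that $p_{i_j}(x_{j-1})=p_{i_j}(x_j)$ for all $j$. Fibre integration commutes with base change, so the left side equals $\int_Zx_0^*\beta\wedge x_m^*(f\,\vol)$. The fibre of $x_m$ over $kT$ is a Bott--Samelson variety. The map $x_0$ sends it birationally onto $kP_{i_m}\cdots P_{i_1}/B_+=kX_{w_0w}$. The integral is therefore $\int_Kf(k)\big(\int_{kX_{w_0w}}\beta\big)dk$, and we replace $k$ by $kw_0$. For closed $\beta$ the inner integral does not depend on $k$, which gives the last assertion.
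\end{proof}

\section{$\lambda$-harmonic forms and Kostant's harmonic forms}\label{sec-harm}

\subsection{Existence}

For $\mu\in P^+$, give $V_\mu$ a $K$-invariant Hermitian product, linear in the first variable. Let $v_\mu$ and $v_{w_0\mu}$ be unit vectors of highest and lowest weight, and set
\[
F_\mu(g)=|\la g^{-1}v_\mu,v_{w_0\mu}\ra|^2,\qquad f_\mu=F_\mu|_K .
\]
The function $f_\mu$ is invariant under $T$ on both sides. By Schur orthogonality its integral is $1/\dim V_\mu$.

\begin{dfn}
For $\lambda=\rho+\mu\in\rho+P^+$ and $w\in W$, set
\[
s^w_\lambda=\dim V_\mu\cdot A^w(f_\mu\vol).
\]
\end{dfn}

This is a smooth $T$-invariant form of bi-degree $(l(w),l(w))$. By Lemma \ref{lem-average} it represents $\sigma^w$, and as a current it is
\begin{equation}\label{eq-average}
s^w_\lambda=\dim V_\mu\int_K|\la kv_\mu,v_\mu\ra|^2\,[kX^w]\,dk .
\end{equation}
In particular it does not depend on the reduced word.

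\begin{thm}\label{thm-exist}
For $\lambda\in\fh^*$ the following are equivalent:

1) every de Rham class of $M$ has a $\lambda$-harmonic representative;

2) the class $\sigma^{w_0}$ has a $\lambda$-harmonic representative;

3) $\lambda\in\rho+P^+$.

\noindent When they hold, each $s^w_\lambda$ is $\lambda$-harmonic.
\end{thm}

\begin{proof}
Assume 3), and let $\mu=\lambda-\rho$. Since $N_+$ fixes $v_\mu$, we have $F_\mu\in I_\lambda$. Elements of $N_+$ do not change the lowest weight component of a vector, so $F_\mu$ is right $N_+$-invariant. Thus $\bn\cdot f_\mu=0$. The form $\vol$ corresponds to a generator of $\wedge^{2n}\bn$, which is a cycle because $\bn$ is nilpotent. Proposition \ref{prop-ps} now gives $\partial_\lambda(f_\mu\vol)=0$. By Lemma \ref{lem-commute} all the $s^w_\lambda$ are $\lambda$-harmonic. So 3) implies 1), and 1) obviously implies 2).

Assume 2), and fix $i$. By Lemmas \ref{lem-commute} and \ref{lem-average}, the class $\sigma^{s_i}$ has a $\lambda$-harmonic representative. Let $s$ be its restriction to the Poisson submanifold $X_{s_i}\cong\C P^1$, and let $s_0$ be the restriction of $s^{s_i}_\rho$. Both have integral $1$. The form $s_0$ is invariant under $K\cap P_i$, so it is the round area form, and $s=gs_0$ for a smooth function $g\not\equiv0$.

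Put $\phi=i_\pi s_0$. The equation $\partial_\rho s_0=0$ says that $d\phi=i_{\theta_\rho}s_0$. Moreover $\phi$ vanishes at the base point, since $\pi$ does. Hence $\phi=c|z|^2/(1+|z|^2)$ with $c\neq0$, in a stereographic coordinate $z$ centred at that point.

The torus acts on $X_{s_i}$ through $\alpha_i$, so there $\theta_\lambda=m\theta_\rho$ with $m=\la\lambda,\alpha_i^\vee\ra$. The equation $\partial_\lambda s=0$ becomes $d(g\phi)=mg\,d\phi$. Away from $z=0$ its solutions are
\[
g=c'\Big(\frac{|z|^2}{1+|z|^2}\Big)^{m-1},\qquad c'\in\C .
\]
Here $c'\ne0$, and $g$ is smooth at $z=0$. This forces $m-1\in\Z_{\ge0}$. As $i$ was arbitrary, 3) follows.
\end{proof}

\subsection{Uniqueness}\label{sec-unique}

Fix $\lambda=\rho+\mu\in\rho+P^+$. Let $\mathcal E_\mu\subset I_\lambda$ be the span of the functions
\[
g\longmapsto\la g^{-1}v_\mu,v\ra\,\overline{\la g^{-1}v_\mu,v'\ra},\qquad v,v'\in V_\mu .
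\]
It is a $(\fg\oplus\fg)$-submodule isomorphic to $V_\mu^*\otimes V_\mu$. Set
\[
C_\lambda=(\wedge\bn\otimes\mathcal E_\mu)^T\subset\Omega(M).
\]
Thus $C_\rho=\Omega(M)^K$. By Proposition \ref{prop-ps}, $\partial_\lambda$ preserves $C_\lambda$.

Let $\Pi\in\End(V_\mu)$ be the orthogonal projection onto $\C v_\mu$. On $K$, the elements of $\mathcal E_\mu$ are the linear functions of $k^{-1}\Pi k$. So $C_\lambda$ consists of the forms $L(\Pi)$, where $L:\End(V_\mu)\to\Omega(M)$ is linear and $K$-equivariant. It is therefore preserved by every $K$-equivariant linear operator, in particular by $d$ and the $A_i$. Hence $s^w_\lambda\in C_\lambda$.

\begin{thm}\label{thm-unique}
Every $\lambda$-harmonic form of pure bi-degree in $C_\lambda$ is a linear combination of the $s^w_\lambda$. In particular, $s^w_\lambda$ is the only such form representing $\sigma^w$.
\end{thm}

\begin{proof}
Put $U=\wedge\fn_+\otimes V_\mu^*$ and $U'=\wedge\fn_-\otimes V_\mu$. These $T$-modules are dual to each other, and in terms of their weight spaces
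\[
C_\lambda=\bigoplus_\gamma U_\gamma\otimes U'_{-\gamma}.
\]
The component of $\partial_\lambda$ of bi-degree $(-1,0)$ is $\partial'=b\otimes1$, where $b$ is the boundary operator of $\fn_+$ on $U$.

Identify $\fn_+$ with $\fn_-^*$ by the Killing form. The component $d'$ of $d$ of bi-degree $(1,0)$ is then the coboundary operator of $\fn_-$ with coefficients in $V_\mu^*\otimes U'$. This is the usual formula for $d'$ on a homogeneous bundle, and the passage from $\xi$ to $\eta$ changes it by a non-zero constant $c$. So
\[
d'=c\Big(\delta\otimes1+\sum_{\alpha>0}\epsilon(E_\alpha)\otimes E_{-\alpha}\Big),
\]
where $\delta$ is the coboundary operator of $\fn_-$ on $U$ and $\epsilon$ is exterior multiplication.

The operators $b$ and $\delta$ preserve $\gamma$, while the sum over $\alpha$ raises $\gamma$ strictly. Hence $S=d'\partial'+\partial'd'$ is block triangular, with diagonal part $c(\delta b+b\delta)\otimes1$. By Kostant's theorem \cite[Section 5]{ko61}, $\delta b+b\delta$ is a scalar on each $U_\gamma$. This scalar vanishes exactly for the $|W|$ weights $\gamma=\rho-w\lambda$, and for these $\dim U_\gamma=1$. It follows that $\dim\ker S\le|W|$.

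A $\lambda$-harmonic form of pure bi-degree is killed by $d'$ and $\partial'$, hence by $S$. The $|W|$ forms $s^w_\lambda$ are of this kind, and their cohomology classes are independent. So they span $\ker S$.
\end{proof}

\begin{cor}
Kostant's harmonic form $s^w$ is a non-zero multiple of $s^w_\rho=\int_K[kX^w]\,dk$. This form, and every $s^w_\lambda$, is strongly positive.
\end{cor}

\begin{proof}
The form $s^w$ is $K$-invariant, has pure bi-degree, and represents a non-zero multiple of $\sigma^w$ \cite{ko63}. It is $\rho$-harmonic by \cite{el}, so Theorem \ref{thm-unique} applies. By (\ref{eq-average}), each $s^w_\lambda$ is an average of currents of integration over complex subvarieties, and these are strongly positive.
\end{proof}

\begin{rem}
Positivity explains Kostant's theorem that $s^w$ vanishes identically on $\Sigma_v$ when $l(v)=l(w)$ and $v\ne w$. The restriction of $s^w_\lambda$ to such a cell is a non-negative top degree form with integral zero.
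\end{rem}

\section{The $T$-equivariant cohomology of $K/T$}\label{sec-equi}

We use the Cartan model for $H_T(M)$. Its elements are polynomial maps $\Phi:\fh^*\to\Omega(M)^T$, with differential $(d_T\Phi)(\lambda)=(d+i_{\theta_\lambda})\Phi(\lambda)$. By \cite{ar}, $H_T(M)$ is free over $\C[\fh^*]$, with a basis of classes $\sigma^w_T$ of degree $2l(w)$ characterized by $\int_{X_v}\sigma^w_T=\delta_{v,w}$.

Let $d_{w,v}\in\C[\fh^*]$ be the restriction of $\sigma^w_T$ to the fixed point $v$. Up to a factor $c^{l(w)}$, where $c$ depends only on the normalization of the model, these polynomials form the full $D$-matrix of \cite{kk}. That matrix determines the structure constants of $H_T(M)$.

For $\lambda\in\rho+P^+$, the element $iH_\lambda$ generates a circle $S^1_\lambda\subset T$. Restricting to the line of points $u\lambda$ gives a model for $H_{S^1_\lambda}(M)$. This is a free $\C[u]$-module on the restrictions of the $\sigma^w_T$, and the coordinates of a class are its integrals over the $X_v$.

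\begin{thm}\label{thm-equi}
Let $\lambda\in\rho+P^+$ and $s^w_\lambda(u)=e^{-ui_\pi}s^w_\lambda$.

1) The form $s^w_\lambda(u)$ is $S^1_\lambda$-equivariantly closed and represents the restriction of $\sigma^w_T$.

2) For all $w,v\in W$,
\[
d_{w,v}(\lambda)=(-1)^{l(w)}\Big(s^w_\lambda,\ \frac{\pi^{l(w)}}{l(w)!}\Big)(v).
\]
As $\lambda$ varies, these values determine the full $D$-matrix.

3) The class $\sigma^w_T$ has a polynomial representative $\Phi$ with $\Phi(u\lambda)=s^w_\lambda(u)$.
\end{thm}

\begin{proof}
For 1) we follow the argument given in \cite{el} for $\lambda=\rho$. Since $\pi$ is Poisson, $[i_\pi,[i_\pi,d]]=0$. Therefore
\[
(d+u\,i_{\theta_\lambda})\,e^{-ui_\pi}=e^{-ui_\pi}(d+u\,\partial_\lambda),
\]
and $s^w_\lambda(u)$ is closed by Theorem \ref{thm-exist}.

Its integral over $X_v$ is its integral over $\Sigma_v$. This is zero for $l(v)>l(w)$ by degree, and it is $\delta_{v,w}$ for $l(v)=l(w)$. If $l(v)<l(w)$, then $s^w_\lambda$ restricts to zero on $\Sigma_v$. Restriction commutes with $i_\pi$, so $s^w_\lambda(u)$ restricts to zero too. This proves 1).

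Evaluating the component of form degree zero at $v$, with $u=1$, gives the formula in 2). A polynomial is determined by its values on $\rho+P^+$.

For 3), take any representative $\Psi$ of $\sigma^w_T$. By 1), $\Psi(u\lambda)-s^w_\lambda(u)=(d+u\,i_{\theta_\lambda})\zeta(u)$ for a polynomial $\zeta$ with values in $\Omega(M)^T$. Choose a linear function $\ell$ on $\fh^*$ with $\ell(\lambda)=1$, and set $\Phi=\Psi-d_T(\zeta\circ\ell)$.
\end{proof}

\section{The Poisson cohomology of $K/T$}\label{sec-coh}

We now consider all smooth forms. For $\nu\in Q$, the forms with $t^*\xi=t^\nu\xi$ for all $t\in T$ make up a direct summand of the complex $(\Omega(M),\partial_\lambda)$. Denote its homology by $\cH_j(\lambda,\nu)$. Weights outside $Q$ do not occur, because the centre of $K$ acts trivially on $M$. Proposition \ref{prop-ps} gives
\begin{equation}\label{eq-hom}
\cH_j(\lambda,\nu)=H_j(\bn,I_{\lambda,\nu})^T,\qquad
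I_{\lambda,\nu}=\{F\in I_\lambda:\ F(tg)=t^\nu F(g)\}.
\end{equation}
The space $I_{\lambda,\nu}$ is a smooth principal series representation of $G$.

We will use three standard facts.
\begin{enumerate}
\item[(a)] {\it Casselman's comparison theorem} \cite{ht,lly}. For a smooth principal series, the inclusion of the $K$-finite vectors induces an isomorphism on $\bn$-homology. This homology is finite dimensional \cite{co2}.
\item[(b)] {\it The Casselman--Osborne lemma} \cite{co1}. For any $(\fg\oplus\fg)$-module $V$, a central element of the enveloping algebra acts on $H^\bullet(\bn,V)$ as its Harish-Chandra projection to $U(\fh\oplus\fh)$ does.
\item[(c)] {\it Poincar\'e duality.} $H_j(\bn,V)\cong H^{2n-j}(\bn,V)\otimes\wedge^{2n}\bn$. Note that $T$ acts trivially on $\wedge^{2n}\bn$.
\end{enumerate}

\subsection{The $T$-invariant part}

\begin{thm}\label{thm-inv}
For $\lambda\in\rho+P^+$,
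\[
\cH_j(\lambda,0)\cong\bigoplus_{w\in W}H^{2l(w)-j}(Y_w,\C).
\]
In particular, $H^k(M,\pi)^T\otimes\C\cong\bigoplus_{w\in W}H^{k-2n+2l(w)}(Y_w,\C)$.
\end{thm}

\begin{proof}
Let $\mu=\lambda-\rho$, and let $V$ be the module of $K$-finite vectors in $I_{\lambda,0}$. By (\ref{eq-hom}), (a) and (c), we have $\cH_j(\lambda,0)\cong H^{2n-j}(\bn,V)^T$.

We first realize $V$ on the flag variety $\mathcal B=(B_+\times B_-)\backslash(G\times G)$. Let $\cL$ be the line bundle whose local sections satisfy
\[
F(b_1g_1,b_2g_2)=b_1^{-\mu}b_2^{\mu}F(g_1,g_2).
\]
Its module of global sections is $V_\mu^*\otimes V_\mu$. The diagonal $G$-orbit $O\cong H\backslash G$ of the base point is open and affine; let $\iota$ be its inclusion. Restriction to the diagonal identifies $\Gamma(O,\cL)$ with $\C[H\backslash G]$, that is, with the $K$-finite functions on $T\backslash K$. The derivation of (\ref{eq-action}) applies unchanged to these sections. Hence $V\cong\Gamma(\mathcal B,\iota_*\iota^*\cL)$ as $(\fg\oplus\fg)$-modules.

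The orbits of $N_+\times N_-$ on $\mathcal B$ are the cells
\[
C_{v,w}=(B_+\backslash B_+vB_+)\times(B_-\backslash B_-wB_-),
\]
of codimension $c_{v,w}=2n-l(v)-l(w)$. Observe that $O\cap C_{w,w}=Y_w$.

Let $\cU=U(\fg\oplus\fg)$, with centre $\mathcal Z$. Let $\chi$ be the central character of $V_\mu^*\otimes V_\mu$, and let $\cU_\chi=\C_\chi\otimes_{\mathcal Z}\cU$. We use the localization theorem \cite{bb1,bk}; see \cite[Chapters 11, 12]{htt}. It says that $\Gamma$ is an equivalence from quasi-coherent modules over the sheaf $\mathcal D_\cL$ of differential operators on $\cL$ to $\cU_\chi$-modules. Moreover, $\Gamma$ takes the $!$-extension of $\cL|_{C_{v,w}}$ to the Verma module $\mathcal M_{v,w}$ for $\fb_+\oplus\fb_-$ of highest weight
\[
(-v^{-1}\lambda-\rho,\ w^{-1}\lambda+\rho).
\]

We have $H^p(\bn,V)=\Ext^p_\cU(\cU/\cU\bn,V)$, and the action of $\fh\oplus\fh$ comes from right multiplication on $\cU/\cU\bn$. By theorems of Kostant and Chevalley, both $\cU$ and $\cU/\cU\bn$ are free over $\mathcal Z$. Since $\chi$ is regular, $\C_\chi\otimes_{\mathcal Z}\cU/\cU\bn$ is the direct sum of the $\mathcal M_{v,w}$, with $\fh\oplus\fh$ acting on the right of each summand by its highest weight. Change of rings gives
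\[
H^p(\bn,V)\cong\bigoplus_{v,w}\Ext^p_{\cU_\chi}(\mathcal M_{v,w},V).
\]
The diagonal $\fh$ acts on the $(v,w)$ summand by $w^{-1}\lambda-v^{-1}\lambda$. This vanishes only for $v=w$.

It remains to compute a summand. Let $e:C\to\mathcal B$ be the inclusion of $C=C_{v,w}$, and let $\iota'$ be that of $O\cap C$ in $C$. Localize, and tensor with $\cL^{-1}$. Adjunction and base change for holonomic $\mathcal D$-modules give
\[
\Ext^p_{\cU_\chi}(\mathcal M_{v,w},V)
=\mathrm{Hom}(e_!\mathcal O_C,\ \iota_*\mathcal O_O[p])
=\mathrm{Hom}(\mathcal O_C,\ \iota'_*\mathcal O_{O\cap C}[p-c_{v,w}]).
\]
The last group is the algebraic de Rham cohomology of $O\cap C$ in degree $p-c_{v,w}$, which equals its singular cohomology. Taking $v=w$ and $p=2n-j$ proves the first formula. The second follows from (\ref{eq-dual}).
\end{proof}

\subsection{The weights of the Poisson homology}

From now on we compose the action of the second copy of $\fg$ with the Chevalley involution. Then $\bn$ becomes $\fn_+\oplus\fn_+$, and $T$ acts through $\{(h,-h):h\in\fh\}$.

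For $\gamma\in\fh^*$, let $\mathcal M(\gamma)$ be the Verma module of $\fg$ with highest weight $\gamma-\rho$. A central element $z\in U(\fg)$ acts on it by $p_z(\gamma)$, and $z\mapsto p_z$ is an isomorphism onto the $W$-invariant polynomials. Put $D_z=z\otimes1-1\otimes z$.

\begin{lem}\label{lem-center}
1) The functional $F\mapsto F(1)$ generates a submodule of the dual of $I_{\lambda,\nu}$ isomorphic to $\mathcal M(\lambda-\frac\nu2)\otimes\mathcal M(\lambda+\frac\nu2)$.

2) $D_z$ acts on $I_{\lambda,\nu}$ by the scalar $p_z(-\lambda+\frac\nu2)-p_z(-\lambda-\frac\nu2)$.

3) $D_z$ acts by zero on $H_\bullet(\bn,V)^T$ for every $G$-submodule $V\subset I_\lambda$ that is closed in the $C^\infty$-topology.
\end{lem}

\begin{proof}
The left equivariance of $F$ under $N_+$, $A$ and $T$ shows that the functional is killed by $\bn$ and has weight $(\lambda-\frac\nu2-\rho,\ \lambda+\frac\nu2-\rho)$. The group $N_-$ embeds as an open subset of $B_+\backslash G$, so $F|_{N_-}$ can have any finite jet at $1$. Hence $U(\fn_-\oplus\fn_-)$ acts freely on the functional. This proves 1).

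By transposition, $z\otimes 1$ multiplies the value $F(1)$ by $p_z(-\lambda+\frac\nu2)$, and $1\otimes z$ multiplies it by $p_z(-\lambda-\frac\nu2)$. Both operators commute with right translations, which gives 2).

On $T$-invariant cohomology classes, $(h,0)$ and $(0,h)$ act in the same way. So 3) follows from (b) and (c).
\end{proof}

\begin{thm}\label{thm-weights}
For $\lambda\in\fh^*$ and $\nu\in Q$, the space $\cH_\bullet(\lambda,\nu)$ is finite dimensional. It is non-zero if and only if
\[
2\lambda+\nu\in W(2\lambda-\nu),
\]
and in that case $\cH_0(\lambda,\nu)\ne0$.
\end{thm}

\begin{proof}
Finite dimensionality is (a). If the homology is non-zero, parts 2) and 3) of Lemma \ref{lem-center} show that all invariant polynomials agree at $-\lambda\pm\frac\nu2$. So these two weights are conjugate under $W$.

Conversely, suppose that $\gamma_\pm=\lambda\pm\frac\nu2$ are conjugate. Their difference lies in $Q$, so they are conjugate under their common integral Weyl group \cite[Section 3.4]{hu}. The orbit of that group contains a unique antidominant weight $\gamma$ \cite[Section 3.5]{hu}. By Verma's theorem \cite[Section 4.6]{hu}, $\mathcal M(\gamma)$ embeds in both $\mathcal M(\gamma_+)$ and $\mathcal M(\gamma_-)$.

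Part 1) of Lemma \ref{lem-center} now provides a non-zero functional $\tau$ on $I_{\lambda,\nu}$ that is killed by $\bn$ and has weight $(\gamma-\rho,\gamma-\rho)$. Thus $\tau$ is $T$-invariant and vanishes on $\bn\cdot I_{\lambda,\nu}$. It defines a non-zero functional on $H_0(\bn,I_{\lambda,\nu})^T$.
\end{proof}

\subsection{When the Poisson cohomology is finite dimensional}

We return to $\lambda=\rho$ and set
\[
\Xi=\{\nu\in Q:\ 2\rho+\nu\in W(2\rho-\nu)\}.
\]
A smooth form is an infinite sum of weight components, so the following lemma needs an estimate in addition to Theorem \ref{thm-weights}.

\begin{lem}\label{lem-sum}
If $\Xi$ is finite, then $H_\bullet(\Omega(M),\partial_\rho)=\bigoplus_{\nu\in\Xi}\cH_\bullet(\rho,\nu)$.
\end{lem}

\begin{proof}
Expand $F\in I_\rho$ as $\sum_\nu F_\nu$ with $F_\nu\in I_{\rho,\nu}$. On $K$, the terms decrease rapidly in every $C^k$-norm. Let $I'$ be the submodule of those $F$ with $F_\nu=0$ unless $\nu\in Q\setminus\Xi$. We must show that $H_\bullet(\bn,I')^T=0$.

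Choose central elements $z_i$ such that the $p_{z_i}$ generate the invariants and have rational coefficients in a basis of $Q$. Let $e_i(\nu)$ be the scalar by which $D_{z_i}$ acts on $I_{\rho,\nu}$. The numbers $e_i(\nu)$, for $\nu\in Q$, are rational with a common denominator, and for $\nu\notin\Xi$ they do not all vanish. So the functions $q_i=e_i/\sum_je_j^2$ are bounded on $Q\setminus\Xi$.

Consequently $m_iF=\sum_\nu q_i(\nu)F_\nu$ defines continuous endomorphisms $m_i$ of the $G$-module $I'$, and $\sum_im_iD_{z_i}$ is the identity. By part 3) of Lemma \ref{lem-center}, the identity acts by zero on $H_\bullet(\bn,I')^T$.
\end{proof}

\begin{thm}\label{thm-finite}
The Poisson cohomology $H^\bullet(K/T,\pi)$ is finite dimensional if every simple factor of $K$ has type $A_1,A_2,B_2,G_2$ or $B_3$. In all other cases the top group $H^{2n}(K/T,\pi)$ is infinite dimensional.
\end{thm}

\begin{proof}
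By (\ref{eq-dual}), Theorem \ref{thm-weights} and Lemma \ref{lem-sum}, it is enough to decide when $\Xi$ is finite. The set $\Xi$ contains $0$ and is the product of the corresponding sets for the simple factors. We may therefore take $K$ simple.

Suppose that $x(2\rho-\nu)=2\rho+\nu$ for some $x\in W$. This means that
\[
(1+x)\nu=2(x-1)\rho .
\]
Let $L_x$ be the $(-1)$-eigenspace of $x$ in the real span of the roots. If $L_x=0$, then $x$ determines $\nu$. Pairing the equation with $L_x$ shows that in any case $\rho\perp L_x$. So $\Xi$ is finite unless there is an $x$ with $0\ne L_x\perp\rho$.

Such an $L_x$ cannot be the whole space. Nor can it be a hyperplane, since then $x\rho=\rho$, and so $x=1$. This settles rank at most two. In type $B_3$ it leaves the case of a line. That line is the fixed space of the signed permutation $-x$, so it is spanned by a vector with entries in $\{0,\pm1\}$. No such non-zero vector is orthogonal to $2\rho=(5,3,1)$. Hence $\Xi$ is finite in the five listed types.

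In type $A_3$ we have $2\rho=(3,1,-1,-3)$. For $m\in\Z$ take $\nu=(m,\,2-m,\,-4-m,\,m+2)\in Q$. Then
\[
2\rho+\nu=(m+3,\ 3-m,\ -5-m,\ m-1),\qquad
2\rho-\nu=(3-m,\ m-1,\ m+3,\ -5-m),
\]
and these differ by a permutation.

In type $C_3$ we have $\rho=(3,2,1)$. Take $\nu=(2m,\,-2-2m,\,4-2m)\in Q$. Then
\[
\rho+\tfrac\nu2=(3+m,\ 1-m,\ 3-m),\qquad \rho-\tfrac\nu2=(3-m,\ 3+m,\ m-1),
\]
and these differ by a signed permutation. So $\Xi$ is infinite in types $A_3$ and $C_3$.

Every connected Dynkin diagram outside the list has a subdiagram $\Gamma$ of type $A_3$ or $C_3$. The Weyl group of $\Gamma$ fixes $\rho-\rho_\Gamma$. Hence the set $\Xi$ of $\Gamma$ is contained in that of $K$, which is therefore infinite.
\end{proof}

\begin{exam}
For $K=SU(2)$ we have $\Xi=\{0\}$. The variety $Y_1$ is a point, and $Y_{w_0}\cong\{(a,d)\in\C^2:ad\ne1\}$ has Betti numbers $1,1,1$. Theorem \ref{thm-inv} gives the dimensions $1,1,2$ for $H^0,H^1,H^2$, which is Ginzburg's result \cite{gi}.

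For $K=SU(3)$, only the identity and the two $3$-cycles have $L_x=0$, and $\Xi=\{0,\pm2(\alpha_1-\alpha_2)\}$. So the Poisson cohomology is finite dimensional, but $T$ acts on it non-trivially.
\end{exam}

\end{document}
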